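\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Cay}{Cay}
\newcommand{\Z}{\mathbb Z}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Sharp bounds for thick triangles in expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a graph with $n$ vertices, degree at most $d$ and vertex expansion at least $h$, and put $\Lambda=\log d\cdot\log(2h^{-1}\log d)$. We prove that a random geodesic triangle in $\Gamma$ fails to be $\delta$-thin with probability at least $e^{-C\Lambda(\delta+1)}$, whenever this number is at least $1/n$. This answers a question of Malyshev: in no expander family are almost all triangles $\delta$-thin for a fixed $\delta$. It also shows that the hyperbolicity constant satisfies $\delta_\Gamma+1\ge c\log n/\Lambda$. We prove in addition that $\delta_\Gamma+1\ge ch\diam\Gamma/\log d$. Matching constructions show that, for large $d$ and small $h$, all three bounds are optimal up to the absolute constants $c$ and $C$.
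\end{abstract}

\maketitle

\section{Introduction}

A finite graph $\Gamma$ with $n=|\Gamma|$ vertices is an \emph{$h$-expander} if $|\partial S|\ge h|S|$ for every set $S$ of at most $n/2$ vertices. Here $\partial S$ is the set of vertices outside $S$ with a neighbour in $S$. We regard graphs as geodesic spaces with edges of length $1$. A geodesic triangle is \emph{$\delta$-thin} if each side lies in the closed $\delta$-neighbourhood of the union of the other two. The hyperbolicity constant $\delta_\Gamma$ is the least $\delta$ for which all geodesic triangles are $\delta$-thin.

Throughout, $d\ge3$ and $0<h\le1$, logarithms are natural unless a base is shown, and
\[
 Q=\frac{\log d}{h},\qquad \Lambda=\log d\cdot\log(2Q).
\]
Constants denoted by $c$ or $C$, and those implicit in $O$, $\Omega$ and $\asymp$, are positive and absolute. In particular they do not depend on $d$ or $h$.

\subsection*{Previous results}
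Benjamini \cite{Ben} proved that expanders are not hyperbolic. Malyshev \cite{Mal} sharpened this to $\delta_\Gamma\ge C_{d,h}\log n$ for large $h$-expanders of degree at most $d$. If one tracks the constants, his proof gives, for $n$ large in terms of $d$ and $h$,
\begin{equation}\label{eq:old}
 \delta_\Gamma\ge \frac{c\log n}{Q\Lambda},
 \qquad
 \delta_\Gamma\ge \frac{c\diam\Gamma}{Q\log(2Q)}.
\end{equation}
DasGupta, Karpinski, Mobasheri and Yahyanejad \cite{DKMY} developed the same method into explicit, algorithmic bounds. For fixed $0<\theta<1$ and large $n$, they show that a $\delta$-hyperbolic $h$-expander satisfies
\begin{equation}\label{eq:dkmy}
 h<\max\Big\{\Big(\frac{\log d}{\log n}\Big)^{1-\theta},\
 500\log_2 d\cdot 2^{-(\log_2n)^\theta/(28\delta(\log_2 2d)^{1+\theta})}\Big\}.
\end{equation}

These results produce a thick triangle but do not concern typical triangles. Typical triangles are thick in random regular graphs \cite{BHOPW,GY}. On the other hand, a construction of Li and Tucci \cite{LT} gives expanders in which a positive proportion of triangles are tripods. Malyshev \cite{Mal} notes that this proportion can be made close to $1$ at the cost of worse expansion. He asks whether there are a fixed $\delta$ and an expander family in which a random geodesic triangle is $\delta$-thin with probability tending to $1$. We know of no earlier answer.

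\subsection*{New results}
A \emph{routing} is a choice of one geodesic $[x,y]=[y,x]$ for each unordered pair of vertices. No compatibility between the choices is required. A routing assigns to each triple $(x,y,z)$ the triangle with sides $[x,y]$, $[y,z]$, $[z,x]$.

\begin{thm}\label{thm:many}
There is an absolute constant $C$ with the following property. Let $\Gamma$ be an $h$-expander with $n$ vertices and degree at most $d$. Let $\delta\ge0$, and suppose that $n\ge e^{C\Lambda(\delta+1)}$. Then for every routing there are at least
\[
 e^{-C\Lambda(\delta+1)}\,n^3
\]
ordered triples of vertices whose triangle is not $\delta$-thin.
\end{thm}

A \emph{random geodesic triangle} is obtained by choosing three vertices independently and uniformly, and then choosing each side independently and uniformly among the geodesics with the given ends, as in \cite{GY}. Averaging Theorem~\ref{thm:many} over routings gives the same lower bound for the probability that such a triangle is not $\delta$-thin. Any other distribution on the geodesics between each pair would do as well.

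\begin{cor}\label{cor}
Let $\Gamma$ be an $h$-expander with $n$ vertices and degree at most $d$.
\begin{enumerate}
\item[(a)] $\delta_\Gamma+1\ge \log n/(C\Lambda)$.
\item[(b)] For fixed $d,h,\delta$ and large $n$, the probability that a random geodesic triangle is $\delta$-thin is bounded away from $1$. Thus the answer to Malyshev's question is no.
\item[(c)] If $0<\eta\le1$ and $\delta=\eta\log n/(C\Lambda)-1\ge0$, then every routing has at least $n^{3-\eta}$ triples whose triangle is not $\delta$-thin.
\end{enumerate}
\end{cor}

All three parts are immediate; for (a), take $\delta=\delta_\Gamma$. Part (a) improves the first bound in \eqref{eq:old} by the factor $Q=h^{-1}\log d$, and it allows $d$ and $h$ to vary with $n$. It can be rewritten as
\[
 h\le 2\log d\cdot n^{-1/(C(\delta_\Gamma+1)\log d)}.
\]
For fixed $d$ and $\delta_\Gamma$ this decays polynomially in $n$, whereas \eqref{eq:dkmy} decays like a power of $\log n$. For fixed $d$ and $\delta_\Gamma$, polynomial decay with an unspecified exponent can also be deduced from the embedding theorem of Bonk and Schramm \cite{BS} and the separation bounds of \cite{BST}.

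We also remove the logarithm from the second bound in \eqref{eq:old}.

\begin{thm}\label{thm:diam}
Every $h$-expander $\Gamma$ of degree at most $d$ satisfies
\[
 \delta_\Gamma+1\ge c\,\frac{h}{\log d}\,\diam\Gamma .
\]
\end{thm}

Finally, these results are optimal in both $d$ and $h$.

\begin{thm}\label{thm:sharp}
There are absolute constants $d_0,h_0,c,C>0$ such that the following hold for all $d\ge d_0$ and $0<h\le h_0$. Among $h$-expanders $\Gamma$ of degree at most $d$:
\begin{enumerate}
\item[(a)] there are arbitrarily large ones with $\delta_\Gamma+1\le C\log|\Gamma|/\Lambda$;
\item[(b)] there are arbitrarily large ones with $\delta_\Gamma+1\le Ch\diam\Gamma/\log d$;
\item[(c)] for each $\delta\ge C/h$, there are arbitrarily large ones in which all but a proportion $e^{-c\Lambda\delta}$ of the triples of vertices span only $\delta$-thin geodesic triangles.
\end{enumerate}
\end{thm}

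Given any function $\omega(n)\to\infty$, we can let $\delta$ grow slowly in (c). This gives an expander family in which almost all triangles are $\omega(n)$-thin. So it is essential in Corollary~\ref{cor}(b) that $\delta$ is fixed.

The arguments of \cite{Ben,Mal,DKMY} apply thinness to specific triangles, all of which could be exceptional in the setting of Theorem~\ref{thm:many}. We argue differently. We follow the geodesic from a base point to a random vertex, and show by induction on $t$ that its position at time $t$ has a large atom. Exceptional triangles are avoided by resampling vertices within atoms. For large $t$ the position is uniform, which bounds $n$.

\section{Gromov products}

Write $|xy|$ for distance and $B(v,r)$ for the set of vertices within distance $r$ of a vertex $v$. In a graph of degree at most $d$ we have $|B(v,r)|\le d^{r+1}$. We will also use the inequality $1+h/2\ge e^{h/3}$. The Gromov product is
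\[
 (x|y)_o=\tfrac12\big(|ox|+|oy|-|xy|\big).
\]
It is nonnegative and $1$-Lipschitz in each variable. It is at most the distance from $o$ to any point of a geodesic joining $x$ and $y$.

Fix a routing, a vertex $o$ and a number $\delta$. Call a pair of vertices $(x,y)$ \emph{good} if the triangle of $(o,x,y)$ is $\delta$-thin, and \emph{bad} otherwise. For $t\ge0$, let $f_t(x)$ be the point of $[o,x]$ at distance $\min\{t,|ox|\}$ from $o$. The next lemma is standard and goes back to Gromov \cite{Gro}. We include the proof because we need to know exactly which triangles it uses.

\begin{lem}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(i)] If $|ox|,|oy|\ge t$, then $(x|y)_o\ge t-\frac12|f_t(x)f_t(y)|$.
\item[(ii)] If $(x,y)$ is good, $s\ge0$ and $(x|y)_o\ge t-s$, then $|f_t(x)f_t(y)|\le6\delta+2s$.
\item[(iii)] If all pairs among $x_0,\dots,x_m$ are good and $1\le m\le2^j$ for an integer $j$, then
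\[
 (x_0|x_m)_o\ge\min_{1\le i\le m}(x_{i-1}|x_i)_o-6j\delta.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) This follows from $|xy|\le(|ox|-t)+|f_t(x)f_t(y)|+(|oy|-t)$.

(ii) Put $g=(x|y)_o$, $a=f_t(x)$ and $b=f_t(y)$. Suppose first that $t\le g$. If $a$ is within $\delta$ of $[o,y]$, or $b$ is within $\delta$ of $[o,x]$, then $|ab|\le2\delta$. Otherwise there are $a',b'\in[x,y]$ with $|aa'|,|bb'|\le\delta$. Then $g\le|oa'|\le t+\delta$. Moreover $|xa'|$ is within $\delta$ of $|ox|-t$, and $|xb'|$ is within $\delta$ of $|xy|-|oy|+t=|ox|-2g+t$. Hence $|a'b'|\le2(g-t)+2\delta\le4\delta$, and $|ab|\le6\delta$. If $t>g$, the bound at time $g$ gives $|ab|\le6\delta+2(t-g)\le 6\delta+2s$.

(iii) Suppose $(x,y)$ and $(y,z)$ are good, and put $t=\min\{(x|y)_o,(y|z)_o\}$. By (ii), $|f_t(x)f_t(z)|\le12\delta$. By (i), $(x|z)_o\ge t-6\delta$. Now split the chain in half and use induction on $j$.
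\end{proof}

\section{Proof of Theorem \ref{thm:many}}

Replacing $\delta$ by $\lfloor\delta\rfloor+1$, it suffices to prove the theorem for integers $\delta\ge1$, with $C\Lambda\delta$ in place of $C\Lambda(\delta+1)$. Set
\[
 j=\lceil2\log_2(105Q)\rceil,\qquad k=2^j,\qquad M=d^{35j\delta},\qquad
 \beta=\frac1{4M},\qquad \alpha=\frac{h\beta}{4M}.
\]
Since $j\ge4$, we have $k/j\ge2^{j/2}\ge105Q$. Therefore
\begin{equation}\label{eq:k}
 (1+h/2)^{\delta k}\ge e^{h\delta k/3}\ge M.
\end{equation}
Also $\log(k/\alpha)=j\log2+\log(16/h)+70j\delta\log d=O(\Lambda\delta)$. So it is enough to derive a contradiction from the following assumption: $n>1/\alpha$, and fewer than $(\alpha/k)^2n^3$ triples have a triangle that is not $\delta$-thin.

Let $\mu$ be the uniform probability measure on the vertices. By averaging, we can choose the base point $o$ so that the set of bad pairs has $\mu\times\mu$-measure less than $(\alpha/k)^2$. By Markov's inequality, the set
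\[
 X=\big\{x:\ \mu\{y:(x,y)\text{ is bad}\}\ge\alpha\big\}
\]
satisfies $\mu(X)\le\alpha$.

Fix an integer $t\ge0$, so that $f_t$ maps vertices to vertices. Call a vertex $v$ \emph{heavy} if $\mu(f_t^{-1}(v))\ge\alpha$. Since $\alpha>1/n$, the fibre of a heavy vertex $v$ contains a vertex other than $v$. Hence $|ov|=t$, and $|ox|\ge t$ for every $x$ in this fibre.

\medskip
\noindent\textbf{Step 1.} \emph{If $v=f_t(x)$ is heavy, $|xx'|\le\delta$ and $x'\notin X$, then $|vf_t(x')|\le8\delta$.}

The vertices forming a bad pair with $x'$ have measure less than $\alpha$. So there is $y\in f_t^{-1}(v)$ with $(x',y)$ good. By Lemma~\ref{lem:basic}(i), $(x|y)_o\ge t$, and hence $(x'|y)_o\ge t-\delta$. Now apply Lemma~\ref{lem:basic}(ii) to $(x',y)$.

\medskip
\noindent\textbf{Step 2.} \emph{Let $v_0,\dots,v_k$ be heavy vertices, not necessarily distinct, with $|v_{i-1}v_i|\le8\delta$ for all $i$. Then $|v_0v_k|\le\rho$, where $\rho=(14+12j)\delta$.}

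Choose $y_i\in f_t^{-1}(v_i)$ uniformly and independently. For $i<i'$, the pair $(y_i,y_{i'})$ is bad with probability less than $(\alpha/k)^2/\alpha^2=k^{-2}$. There are at most $k^2$ such pairs, so for some choice all of them are good. By Lemma~\ref{lem:basic}(i), $(y_{i-1}|y_i)_o\ge t-4\delta$. By part (iii), $(y_0|y_k)_o\ge t-(4+6j)\delta$. Part (ii) now gives $|v_0v_k|\le\rho$.

\medskip
\noindent\textbf{Step 3.} \emph{If some fibre of $f_t$ has measure at least $\beta$, then so does some fibre of $f_{t+1}$.}

Suppose $\mu(f_t^{-1}(v))\ge\beta$. Then $v$ is heavy. Let $U_0=\{v\}$, and let $U_{i+1}$ be the set of heavy vertices within distance $8\delta$ of $U_i$. These sets increase, and $U_k\subseteq B(v,\rho)$ by Step 2. Put $A_i=f_t^{-1}(U_i)$, and let $A_i^+$ be the set of vertices within distance $\delta$ of $A_i$.

Let $i<k$. By Step 1, each vertex of $A_i^+\setminus A_{i+1}$ lies either in $X$ or in the fibre of a non-heavy vertex of $B(v,\rho+8\delta)$. This ball has at most $d^{(22+12j)\delta+1}\le M$ vertices. Hence
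\begin{equation}\label{eq:loss}
 \mu(A_{i+1})\ge\mu(A_i^+)-\alpha-\alpha M\ge\mu(A_i^+)-h\beta/2.
\end{equation}

We claim that $\mu(A_k)\ge1/4$. Suppose not. Then \eqref{eq:loss} gives $\mu(A_i^+)<1/2$ for all $i<k$, so expansion gives $\mu(A_i^+)\ge(1+h)^\delta\mu(A_i)$. Since $\mu(A_i)\ge\beta$, it follows that
\[
 \mu(A_{i+1})\ge\big((1+h)^\delta-h/2\big)\mu(A_i)\ge(1+h/2)^\delta\mu(A_i).
\]
By \eqref{eq:k}, $\mu(A_k)\ge M\beta=1/4$. This contradiction proves the claim.

The map $f_{t+1}$ sends $A_k$ into $B(v,\rho+1)$, which has at most $M$ vertices. So one of its fibres has measure at least $1/(4M)=\beta$. This completes Step 3.

\medskip
The map $f_0$ is constant. By Step 3, for every integer $t\ge 0$ the map $f_t$ has a fibre of measure at least $\beta$. But for $t\ge\diam\Gamma$ it is the identity, whose fibres have measure $1/n<\alpha<\beta$. This contradiction proves the theorem. \qed

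\section{Proof of Theorem \ref{thm:diam}}

As in \cite{Ben,Mal}, we grow a set while avoiding an obstacle. The gain comes from enlarging the obstacle as the set grows, and from using Corollary~\ref{cor}(a) to bound the number of scales.

Put $\delta=\lfloor\delta_\Gamma\rfloor+1$ and fix any routing. All pairs are good for every base point, so Lemma~\ref{lem:basic}(iii) applies without restriction. Let $p,p'$ be vertices at distance $D=\diam\Gamma$, and put
\[
 \varphi(x)=(x|p')_p,\qquad A_s=\{x:\varphi(x)\le s\}\supseteq B(p,s).
\]
Interchanging $p$ and $p'$ replaces $\varphi$ by $D-\varphi$. We may therefore assume that $|A_s|\le n/2$ for all $s<D/2$. Let $K=d^{20\delta}$.

\medskip
\noindent\textbf{Claim.} \emph{Let $s\ge0$ and $i\ge1$ be integers with $s+26\delta<D/2$ and $|A_s|\ge2K^i/h$. Then $|A_{s+26\delta}|\ge e^{2^ih\delta/3}|A_s|$.}

\medskip
Let $w\in[p,p']$ satisfy $|pw|=s+13\delta$, and put $B=B(w,(6i+13)\delta)$. Then $|B|\le K^i$. For every vertex $x$ we have the identity
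\[
 (x|p)_w-(x|p')_w=|pw|-\varphi(x).
\]
Take $x\in A_s$ and $y\notin A_{s+26\delta}$. By the identity, $(p|x)_w$ and $(y|p')_w$ are at least $13\delta$. Since $(p|p')_w=0$, Lemma~\ref{lem:basic}(iii) applied to $p,x,y,p'$ gives $(x|y)_w\le12\delta$.

Suppose that $x$ and $y$ are joined by a path of length at most $2^i\delta$ whose vertices, except possibly $x$, lie outside $B$. Then all its vertices are at distance at least $(6i+13)\delta$ from $w$. Cut the path at vertices into at most $2^i$ pieces of length at most $\delta$. Lemma~\ref{lem:basic}(iii) gives
\[
 (x|y)_w\ge(6i+13)\delta-\delta/2-6i\delta>12\delta.
\]
So there is no such path.

Consequently the sets defined by $S_0=A_s$ and $S_{r+1}=S_r\cup(\partial S_r\setminus B)$ satisfy $S_r\subseteq A_{s+26\delta}$ for $r\le2^i\delta$. In particular they have at most $n/2$ vertices, so
\[
 |S_{r+1}|\ge(1+h)|S_r|-K^i\ge(1+h/2)|S_r|\qquad(r<2^i\delta).
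\]
This proves the Claim.

Put $s_0=\lceil2/h\rceil+\lceil3h^{-1}\log K\rceil=O(\delta Q)$. If $s_0\ge D/2$, we are done. Otherwise $|B(p,\lceil2/h\rceil)|\ge2/h$, and expansion gives $|A_{s_0}|\ge|B(p,s_0)|\ge2K/h$.

Consider the integers $l\ge0$ with $s_l:=s_0+26\delta l<D/2$. Say that $l$ has \emph{type} $i\ge1$ if
\[
 2K^i/h\le|A_{s_l}|<2K^{i+1}/h.
\]
If $l$ and $l+r$ both have type $i$, the Claim gives $e^{r2^ih\delta/3}<K$, that is, $r<60Q2^{-i}$. So at most $1+60Q2^{-i}$ integers have type $i$. Every type that occurs satisfies $K^i\le n$, and hence $i=O(\log(2Q))$ by Corollary~\ref{cor}(a). The total number of integers $l$ is therefore at most $O(\log(2Q))+60Q=O(Q)$. It follows that $D=O(\delta Q)$. \qed

\section{The constructions}

\subsection{Tools}

We use two standard facts about geodesic spaces \cite[III.H.1.9 and III.H.1.20--22]{BH}.
\begin{itemize}
\item If $(x|z)_o\ge\min\{(x|y)_o,(y|z)_o\}-O(1)$ for one point $o$ and all $x,y,z$, then all geodesic triangles are $O(1)$-thin.
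\item Having $O(1)$-thin triangles is preserved by quasi-isometries with constants $O(1)$.
\end{itemize}

A \emph{uniform expander} means a graph with degree $O(1)$ and edge expansion $\Omega(1)$. We apply the operations below only a bounded number of times, so these constants remain absolute. The following facts are classical \cite{HLW,Lub}.
\begin{itemize}
\item There are uniform expanders on any number $N$ of vertices. Every uniform expander on $N$ vertices has diameter $O(\log N)$.
\item The Cartesian product $G\,\square\,G'$ of two uniform expanders is a uniform expander. Indeed, its Laplacian spectral gap is the smaller of the two gaps.
\item The Cayley graphs $\Cay(N)$ of $\SL_3(\Z/N\Z)$, with respect to the twelve elementary matrices $I\pm e_{ab}$ ($a\neq b$), are uniform expanders. This is Margulis's construction from property (T). We discard loops and repeated edges.
\end{itemize}

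An \emph{$\ell$-model over $H$} is a graph obtained from a uniform expander $H$ by replacing each edge by a path of length between $1$ and $\ell$, and then adding arbitrary edges.

\begin{lem}\label{lem:exp}
\leavevmode
\begin{enumerate}
\item[(i)] Take a rooted forest of degree $O(1)$ in which every non-leaf has at least two children. Adding a uniform expander on its set of leaves produces a uniform expander.
\item[(ii)] Every $\ell$-model is an $\Omega(1/\ell)$-expander.
\end{enumerate}
\end{lem}

\begin{proof}
In (ii) we may omit the added edges, since they cannot decrease vertex expansion. So in both cases the new graph has degree $O(1)$. Let $W$ be the vertex set of the original expander. Consider a cut of the new graph with $b$ crossing edges. One of its two sides, say $S$, satisfies $|S\cap W|=O(b)$.

In (i), counting the children of the vertices in $S\setminus W$ gives $2|S\setminus W|\le|S|+b$. Hence $|S|=O(b)$. In (ii), each vertex of $S\setminus W$ lies on a subdivided edge that has an end in $S\cap W$ or contains a crossing edge. Hence $|S|=O(\ell b)$. These bounds then also hold for the smaller side of the cut. Since the degree is $O(1)$, that side has $\Omega(b)$ boundary vertices.
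\end{proof}

\subsection{Hyperbolic graphs of large degree}

We first ignore the degree constraint. The idea is to use a product of $R$ expanders, in which the factors can be traversed at geometrically increasing speeds. The logarithm of the number of vertices gains a factor $R$, while the logarithm of the degree is the sum of a geometric series.

\begin{lem}\label{lem:Y}
Let $R,T\ge1$ be integers and let $q=2^R$. There is a graph $Y$ containing a spanning uniform expander, with degree at most $e^{6q}$, such that $|Y|\ge2^{RqT}$ and $\delta_Y=O(T)$.
\end{lem}

\begin{proof}
Put $k=qT$, so that $k\ge R$. For $1\le i\le R$ choose a prime $p_i$ with $2^{k+i-1}<p_i<2^{k+i}$. Let $G_i=\SL_3(\Z/p_i\Z)$, with the metric $\dist_i$ of $\Cay(p_i)$. Then $2^k\le|G_i|\le2^{18k}$.

For $0\le j\le R$ let $W_j=G_1\times\dots\times G_j$, where $W_0$ is a point. Give $W_j$ the metric
\[
 \sigma_j(x,y)=\frac1k\max_{i\le j}\,2^{j-i}\dist_i(x_i,y_i),\qquad \sigma_0=0.
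\]
Let $W$ be the disjoint union of the $W_j$. For $x\in W_j$ write $\lambda(x)=j$, and for $i\le j$ let $x^i\in W_i$ consist of the first $i$ coordinates of $x$. For $j\ge1$ and $x,y\in W_j$ we have
\begin{equation}\label{eq:half}
 \sigma_{j-1}(x^{j-1},y^{j-1})\le\tfrac12\sigma_j(x,y).
\end{equation}

\emph{The graph $Y$.} For each $j\ge 1$ and $x\in W_{j-1}$, take a tree with root $x$ whose leaves are the $|G_j|$ extensions of $x$ in $W_j$ and whose other vertices are new. Choose it so that every non-leaf has exactly two children and every leaf has depth between $k$ and $18k$. The union of these trees is a binary tree $\mathcal T$ with leaf set $W_R$. The graph $Y$ has the same vertices as $\mathcal T$, and two kinds of edges between distinct vertices:
\begin{itemize}
\item \emph{vertical} edges join vertices at distance at most $q$ in $\mathcal T$;
\item \emph{horizontal} edges join $x,y\in W_j$ when $\sigma_j(x,y)\le1/T$, that is, when $\dist_i(x_i,y_i)\le q2^{i-j}$ for all $i\le j$.
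\end{itemize}
Each $q2^{i-j}$ is a positive integer. The degree of $Y$ is at most
\[
 3^{q+1}+13^{\,q+q/2+q/4+\cdots}=3^{q+1}+13^{2q}\le e^{6q}.
\]
By the Chinese remainder theorem, the horizontal edges on $W_R$ include a copy of $\Cay(p_1\cdots p_R)$. By Lemma~\ref{lem:exp}(i), this copy and $\mathcal T$ together form a spanning uniform expander. Also $|Y|\ge|W_R|\ge2^{Rk}$.

\emph{An auxiliary hyperbolic graph.} Define a graph $Z$ on $W$ as follows. Join $x\in W_j$ to $x^{j-1}$ for $j\ge1$, and join distinct $x,y\in W_j$ by a horizontal edge when $\sigma_j(x,y)\le1$. This is an augmented tree in the sense of Kaimanovich \cite{Kai}. We check directly that $\delta_Z=O(1)$.

Let $m(x,y)$ be the largest $j\le\min\{\lambda(x),\lambda(y)\}$ with $\sigma_j(x^j,y^j)\le1$. By \eqref{eq:half} and the triangle inequality,
\begin{equation}\label{eq:ultra}
 m(x,z)\ge\min\{m(x,y),m(y,z)\}-1.
\end{equation}
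Clearly $\dist_Z(x,y)\le\lambda(x)+\lambda(y)-2m(x,y)+1$.

Conversely, consider a path in $Z$ from $x$ to $y$. Suppose it has $a$ horizontal edges and that the minimum of $\lambda$ on it is $j$. Its length is at least $\lambda(x)+\lambda(y)-2j+a$, and $\sigma_j(x^j,y^j)\le a$. If $a=0$, then $m(x,y)\ge j$. If $a\ge1$, then $m(x,y)\ge j-\lceil\log_2a\rceil$ by \eqref{eq:half}, and $a-2\lceil\log_2a\rceil\ge-1$. In both cases the length is at least $\lambda(x)+\lambda(y)-2m(x,y)-1$.

So the Gromov product of $x$ and $y$ at the root is within $1/2$ of $m(x,y)$. By \eqref{eq:ultra}, $\delta_Z=O(1)$.

\emph{Comparison of $Y$ and $Z$.} Every vertex of $Y$ is within distance $18T$ of $W$. The ends of a non-horizontal edge of $Z$ are within distance $18T$ in $Y$. The ends of a horizontal edge of $Z$ in $W_j$ are within distance $T$ in $Y$: split a geodesic in each $G_i$ into $T$ pieces of length at most $q2^{i-j}$. Thus $\dist_Y\le18T\dist_Z$ on $W$.

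For $y\in Y$, let $P(y)$ be its nearest ancestor in $\mathcal T$ that belongs to $W$, with $P(y)=y$ for $y\in W$. Suppose $\dist_Y(y,y')\le T$. Then $y$ and $y'$ are joined by a walk made of at most $k$ edges of $\mathcal T$ and at most $T$ horizontal edges of $Y$. Let $j$ be the minimum of $\lambda\circ P$ on this walk. The maximum is at most $j+1$. Indeed, passing between the values $j$ and $j+2$ takes at least $k$ tree edges between $W_{j+1}$ and $W_{j+2}$, and at least one further tree edge.

Every vertex of the walk has an ancestor in $W_j$. This ancestor is unchanged along tree edges, and it moves by at most $1/T$ in $\sigma_j$ along each horizontal edge. So the ancestors of $y$ and $y'$ in $W_j$ are equal or adjacent in $Z$, and $\dist_Z(P(y),P(y'))\le3$. It follows that $\dist_Z\le3(\dist_Y/T+1)$ on $W$.

Hence $(Y,\dist_Y/T)$ is quasi-isometric to $Z$ with absolute constants, and $\delta_Y=O(T)$.
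\end{proof}

\subsection{Trading degree for expansion}

From now on $d\ge d_0$, where $d_0$ is a sufficiently large absolute constant.

\begin{lem}\label{lem:reduce}
Let $\ell\ge1$ be an integer. Let $Y$ be a simple graph of degree at most $d^{6\ell}$ containing a spanning uniform expander. Then there is an $\ell$-model $\Gamma$ over some $H$, with degree at most $d/2$, such that
\[
 |H|\ge|Y|,\qquad \diam\Gamma\ge\ell\diam Y,\qquad \delta_\Gamma=O\big(\ell(\delta_Y+1)\big).
\]
\end{lem}

\begin{proof}
Let $E$ be the spanning uniform expander in $Y$, and let $F$ be a uniform expander on $2d^{6\ell}$ vertices. Choose a rooted tree $F'$ on $V(F)$ with depth $O(\ell)$ in which every vertex has at most $d/4$ children. Greedily give $Y$ a proper edge colouring with colours in $V(F)$.

Form $H$ from $E\,\square\,F$ by adding the edge $(y,a)(y',a)$, if it is absent, for every edge $yy'$ of $Y$ with colour $a$. This raises each degree by at most one, so $H$ is a uniform expander. Call the sets $\{y\}\times V(F)$ fibres. To obtain $\Gamma$, replace every edge of $H$ between different fibres by a path of length $\ell$, and add a copy of $F'$ on each fibre. The degree is at most $d/4+O(1)\le d/2$.

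Each fibre has diameter $O(\ell)$. Two fibres are joined by one of the new paths exactly when the corresponding vertices of $Y$ are adjacent. Therefore
\[
 \ell\dist_Y(y,y')\le\dist_\Gamma\big((y,a),(y',a')\big)\le C\ell\big(\dist_Y(y,y')+1\big).
\]
Every point of $\Gamma$ is within distance $\ell$ of a fibre. So $(\Gamma,\dist_\Gamma/\ell)$ is quasi-isometric to $Y$ with absolute constants. This remains true after dividing both metrics by $\delta_Y+1$, and the lemma follows.
\end{proof}

\subsection{Enlarging a graph while keeping most triangles thin}

We next attach a large expander to a given graph so that most geodesics pass through the given graph. The idea of combining trees with subdivided expanders for this purpose is due to Li and Tucci \cite{LT}. We use a compatible expander at every level, which lets us control all the geodesics between a typical pair.

\begin{lem}\label{lem:tower}
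There is an absolute integer $\kappa\ge2$ with the following property. Let $\Gamma$ be an $\ell$-model over $H$ with degree at most $d/2$, and put $N=|H|$ and $L=\kappa\ell$. Then there are arbitrarily large $L$-models of degree at most $d$ in which all but a proportion $O(N^{-1/2})$ of the triples of vertices span only $(3\delta_\Gamma+2L)$-thin geodesic triangles.
\end{lem}

\begin{proof}
Let $H_t=H\,\square\,\Cay(2^t)$, so that $H_0=H$. These are uniform expanders. Let $\Delta\ge2$ be an absolute bound for their degrees, and let $C_1$ be an absolute constant with $\diam H\le C_1\log N$. Choose $\kappa\ge2$ so that
\begin{equation}\label{eq:kappa}
 \Delta^{2/\kappa}\le\sqrt2,\qquad \Delta^{C_1/\kappa}\le\sqrt e.
\end{equation}
Reduction modulo $2^{t-1}$ gives a surjection $H_t\to H_{t-1}$ that maps adjacent vertices to adjacent or equal vertices. Its fibres all have the same size, which lies between $2$ and $2^9$. In particular $|H_t|\ge2^tN$.

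Let $m$ be large. Build $\Gamma'$ from the disjoint union of $\Gamma$ and $H_1,\dots,H_m$ as follows. For $1\le t\le m$, replace every edge of $H_t$ by a path of length $L$, called a \emph{long edge}. Also join each vertex of $H_t$ to its image in $H_{t-1}$ by a \emph{vertical} edge of length $1$. Here $V(H_0)$ is regarded as a subset of $\Gamma$. By Lemma~\ref{lem:exp}(i), the graphs $H_0,\dots,H_m$ together with the vertical edges form a uniform expander. The graph $\Gamma'$ is an $L$-model over it, of degree at most $d/2+O(1)\le d$.

Each vertex $x\notin\Gamma$ lies in the subdivided copy of some $H_s$; call $s$ its \emph{level}. Put $x^*=x$ if $x\in V(H_s)$, and otherwise let $x^*$ be a fixed end of the long edge containing $x$. Level $s$ has at least $L|H_s|/2$ vertices, and the map $x\mapsto x^*$ is at most $\Delta L$-to-one. So if $x$ is uniform on level $s$, the law of $x^*$ is at most $2\Delta$ times the uniform law on $H_s$. The same bound holds for the image of $x^*$ in each $H_j$ with $j\le s$.

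\emph{For most pairs, every geodesic meets $\Gamma$.} Let $x$ and $y$ be independent and uniform on levels $s\ge1$ and $t\ge1$. Put $D=C_1\ell\log N$. Going through $\Gamma$ shows that $|xy|\le s+t+2L+D$.

Suppose some geodesic from $x$ to $y$ avoids $\Gamma$. Then $x^*$ and $y^*$ are joined by a simple path of length at most $s+t+4L+D$ that avoids $\Gamma$. Let $j\ge1$ be the smallest level on this path, and let $a$ be the number of long edges it traverses. Its length is at least $s+t-2j+aL$, so
\[
 a\le a_j:=4+(2j+D)/L.
\]
The images of $x^*$ and $y^*$ in $H_j$ are then within distance $a_j$ in $H_j$. By \eqref{eq:kappa}, the probability that this happens for some $j$ is at most
\[
 \sum_{j\ge1}2\Delta\cdot\frac{\Delta^{a_j+1}}{2^jN}
 \le2\Delta^6\sum_{j\ge1}\frac{2^{j/2}N^{1/2}}{2^jN}=O(N^{-1/2}).
\]
Take $m$ so large that $|\Gamma|/|\Gamma'|\le N^{-1/2}$. Then, for all but a proportion $O(N^{-1/2})$ of the triples, the three vertices lie outside $\Gamma$ and every geodesic between two of them meets $\Gamma$.

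\emph{The shape of these geodesics.} Consider a geodesic that meets $\Gamma$ and joins vertices $x,y$ of levels $s,t\ge1$. It starts with a possibly empty part of a long edge, leading to some $x'\in V(H_s)$; here $x'=x$ if $x\in V(H_s)$. It ends in the same way, from some $y'\in V(H_t)$. Let $\bar x,\bar y$ be the images of $x',y'$ in $H_0$.

Between $x'$ and $y'$ the geodesic uses at least $s+t$ vertical edges. Collapse these, and replace each long edge by a path of length at most $\ell<L$ in $\Gamma$ between the images of its ends. The result is a walk in $\Gamma$ from $\bar x$ to $\bar y$. On the other hand, $|x'y'|\le s+t+\dist_\Gamma(\bar x,\bar y)$. So between $x'$ and $y'$ the geodesic uses no long edges and exactly $s+t$ vertical edges. This part therefore consists of the vertical path from $x'$ to $\bar x$, a geodesic of $\Gamma$, and the vertical path from $\bar y$ to $y'$.

\emph{Thinness.} Take a triangle whose three sides have this shape, and let $x$ be a corner. The initial parts of the two sides at $x$ lie within distance $L$ of $x$. Their vertical paths start at equal or adjacent vertices of some $H_s$. So at each level these paths are within distance $L$ of each other, and their ends in $\Gamma$ are within $\Gamma$-distance $\ell$. Thus every point of a side that lies outside $\Gamma$ is within distance $L+1\le2L$ of another side.

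The three parts in $\Gamma$ can be closed up to a geodesic hexagon of $\Gamma$ by three connecting geodesics of length at most $\ell$. Cutting the hexagon into triangles shows that each of its sides lies within distance $3\delta_\Gamma$ of the other five. Each connecting geodesic has its ends on two different sides of the triangle. So every point of a side of the triangle that lies in $\Gamma$ is within distance $3\delta_\Gamma+\ell$ of another side.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

By Lemma~\ref{lem:exp}(ii), there is an absolute $c_0>0$ such that the graphs produced by Lemma~\ref{lem:reduce}, and those produced from them by Lemma~\ref{lem:tower}, are $c_0/\ell$-expanders. Take $h_0=\min\{1,c_0/2\}$ and $\ell=\lfloor c_0/h\rfloor\ge2$. All these graphs are then $h$-expanders of degree at most $d$. Let $q=2^R$ be the largest power of $2$ not exceeding $\ell\log d$. Then $R\ge1$ and
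\[
 e^{6q}\le d^{6\ell},\qquad q\asymp\ell\log d\asymp Q,\qquad R\asymp\log(2Q).
\]

(a) For an integer $T\ge1$, apply Lemma~\ref{lem:reduce} to the graph of Lemma~\ref{lem:Y}. We obtain an $\ell$-model $\Gamma$ over $H$ with
\begin{equation}\label{eq:final}
 \delta_\Gamma+1=O(\ell T),\qquad
 \log|\Gamma|\ge\log|H|\ge RqT\log2=\Omega(\Lambda\ell T).
\end{equation}
Letting $T\to\infty$ proves (a).

(b) Let $m\ge q$ be an integer. Form $Y$ from the complete binary tree of depth $m$ as follows. Add a uniform expander on the leaves. On each level, add a spanning tree of depth at most $\lceil m/q\rceil$ in which every vertex has at most $2^q$ children. Discard repeated edges. Then $Y$ has degree at most $2^q+O(1)\le d^{6\ell}$, and it contains a spanning uniform expander by Lemma~\ref{lem:exp}(i).

Distances in $Y$ differ from differences of levels by $O(m/q)$. So after dividing the metric by $m/q$, the graph $Y$ is quasi-isometric to an interval with absolute constants. Thus $\delta_Y=O(m/q)$, while $\diam Y\ge m$. Lemma~\ref{lem:reduce} gives a graph $\Gamma$ with
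\[
 \diam\Gamma\ge\ell m,\qquad \delta_\Gamma+1=O(\ell m/q)=O(\diam\Gamma/Q).
\]
Letting $m\to\infty$ proves (b).

(c) Apply Lemma~\ref{lem:tower} to the graph in \eqref{eq:final}. We have $3\delta_\Gamma+2L\le C_2\ell T$ for an absolute constant $C_2$. If $\delta\ge C/h$ with $C$ large enough, then $\delta\ge C_2\ell$, and we take
\[
 T=\lfloor\delta/(C_2\ell)\rfloor\ge\delta/(2C_2\ell).
\]
In the resulting graphs, the proportion of triples spanning some triangle that is not $\delta$-thin is $O(|H|^{-1/2})$. By \eqref{eq:final}, this is $O(e^{-c_1\Lambda\delta})$ for an absolute $c_1>0$. Since $\Lambda=\Omega(1)$ and $\delta\ge C$, it is at most $e^{-c_1\Lambda\delta/2}$ when $C$ is large enough. \qed

\end{document}
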